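\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{defi}{Definition}

\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\FS}{\mathfrak{S}}

\begin{document}

\title{Equations of Minimal and Linear Degree for Secant Varieties of Segre Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least degree of a polynomial vanishing on the complex tensors of border rank at most $r$ is studied by means of the symmetric group. For tensors of format $a\times b\times c$, with $a\le b\le c$ and $r>b+c$, it is at least $((r-b-c)/3)^{7/6}$. Consequently, for $n\times n\times n$ tensors, the growth of this degree changes from linear to superlinear at $r\sim 2n$. All the equations of degree $r+1$ are classified for three factors; in format $n\times n\times n$ they exist if and only if $2r+3\le 3n$. For any number of factors, the range of $r$ in which equations of linear degree exist is determined up to a constant.
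\end{abstract}

\maketitle

\section*{Introduction}

The search for equations of secant varieties is an old theme of projective geometry, and for Segre varieties it is the algebraic form of the search for lower bounds on border rank.
Let $X=\p^{n_1-1}\times\cdots\times\p^{n_k-1}$ be a Segre variety and let $\Sec_r(X)$ be its $r$-\emph{secant variety}, the closure of the set of tensors of rank at most $r$. Denote by $\alpha_r(X)$ the \emph{initial degree} of $\Sec_r(X)$, that is, the least degree of a nonzero form vanishing on it. One always has $\alpha_r(X)\ge r+1$, and the minors of the flattenings give equality when $r$ is small. For which $r$ does equality hold, and for which $r$ does $\alpha_r(X)$ stay proportional to $r$?

Landsberg and Manivel \cite[Sect. 3]{LM} proved the bound $r+1$ and suggested, on the basis of an example, that the true degrees must be much larger. Hauenstein, Ikenmeyer and Landsberg \cite{HIL} found with the aid of a computer that $\alpha_6=19$ for $4\times4\times4$ tensors and that $\alpha_{18}\ge187000$ for $7\times7\times7$ tensors. Kaski and Micha\l ek \cite{KM} drew attention to this growth and related it to the asymptotic rank. However, we know of no published general lower bound which is superlinear in $r$. The barrier theorems of \cite{EGOW,Ga,Bu} are of a different nature: they show that minors of matrices of linear forms cannot certify a border rank larger than $6n-4$ for $n\times n\times n$ tensors, but they do not apply to other polynomials, see \cite{DM}.

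Our approach starts from the description of the ideal by polarization, due to Landsberg and Manivel \cite{LM} and developed by Raicu \cite{Ra}. Given an equation $P$, we consider the lexicographic initial term, in the variables $z_p$, of $P(z_1x_1+z_2x_2+\cdots)$, where the $x_p$ are general tensors of rank one. The absence of larger terms gives identities among transpositions, which we compare with the spectra of Jucys--Murphy elements.

In Section \ref{sym section} and Section \ref{secant section} we collect what we need on symmetric groups and on secant varieties, including the known equations of linear degree. In Section \ref{blocks section} we introduce the \emph{leading blocks} of a polynomial and we derive the identities.

In Section \ref{bound section} we prove our main result, Theorem \ref{main}: for tensors of format $a\times b\times c$, with $a\le b\le c$ and $r>b+c$,
$$
\alpha_r(X)\ge\left(\frac{r-b-c}{3}\right)^{7/6}.
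$$
The number $b+c$ is asymptotically sharp when $a$ is large and $c/b$ is bounded (Corollary \ref{threshold}). Thus, among all polynomials of degree $O(n)$, or even $o(n^{7/6})$, the minors of Koszul flattenings certify the asymptotically largest border rank for $n\times n\times n$ tensors, namely $2n$. For any fixed number of factors we show that equations of degree $O(r)$ exist only if $r$ is at most a constant times the largest rank of a flattening (Theorem \ref{any order}). We do not determine the best constant for $k\ge4$, nor the exact order of $\alpha_r(X)$ beyond the threshold.

The equations of degree $r+1$ form a prolongation of the space of quadrics containing $X$, see \cite{LM,SiS}, and they were computed for small $r$ in \cite{LM}. Apart from minors, examples were found by Strassen \cite{St}, see also \cite{LM2}, and by B\"urgisser and Ikenmeyer \cite{BI}. In Section \ref{classification section} we classify them for every $r$ and every Segre variety with three factors.

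\section{Partitions and symmetric groups}\label{sym section}

We work over $\C$. Set $[d]=\{1,\dots,d\}$. For $R\subseteq[d]$, let $\FS(R)\subseteq\FS_d$ be the group of permutations of $R$. A partition $\lambda$ of $d$ is identified with its Young diagram; it has $\ell(\lambda)$ rows and $\lambda_1$ columns. We write $\lambda^T$ for its conjugate, $[\lambda]$ for the corresponding irreducible representation of $\FS_d$, and $S_\lambda$ for the Schur functor. A \emph{hook} is a diagram which does not contain a $2\times2$ square. All representations of symmetric groups are endowed with invariant Hermitian products.

\subsection{Contents}

The \emph{content} of the box in row $x$ and column $y$ is $y-x$, and $\ct(\lambda)$ denotes the sum of the contents of the boxes of $\lambda$. The sum of all the transpositions of $\FS_d$ acts on $[\lambda]$ as the scalar $\ct(\lambda)$. The restriction of $[\lambda]$ to $\FS_{d-1}$ is the direct sum of the $[\lambda']$, where $\lambda'$ is obtained by removing a box from $\lambda$. We refer to \cite{OV} for these facts, which have the following standard consequence.

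\begin{lemma}\label{JM}
Let $H$ be a representation of $\FS_d$, let $\varphi\in H$ be a unit vector, and let $L=\sum_{t\in R}(u\,t)$, where $R\subseteq[d]$ and $u\in[d]\setminus R$.
\begin{enumerate}
\item If all the nonzero $\FS(R)$-isotypic components of $\varphi$ correspond to diagrams with at most $h$ rows, then $\langle L\varphi,\varphi\rangle\ge-h$.
\item If $H$ is a direct sum of copies of $(\C^n)^{\otimes d}$, then $\langle L\varphi,\varphi\rangle\ge-(n-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The self-adjoint operator $L$ is the difference between the sums of the transpositions of $\FS(R\cup\{u\})$ and of $\FS(R)$. So it acts on a copy of $[\lambda']\subseteq[\lambda]$ as the content of the box $\lambda\setminus\lambda'$. This box lies in one of the first $h+1$ rows in case (1), and in one of the first $n$ rows in case (2), by Schur--Weyl duality.
\end{proof}

\subsection{Kronecker coefficients}

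The \emph{Kronecker coefficient} $g(\lambda,\mu,\nu)$ of three partitions of $d$ is the dimension of the space of $\FS_d$-invariants in $[\lambda]\otimes[\mu]\otimes[\nu]$. If $\nu$ is the column $(1^d)$, then it is $1$ for $\mu=\lambda^T$ and $0$ otherwise. The next observation is known; it is part of the theory of obstruction designs of \cite{BI}.

\begin{lemma}\label{cube}
If $g(\lambda,\mu,\nu)>0$, then $d\le\lambda_1\mu_1\nu_1$.
\end{lemma}
\begin{proof}
The module $[\lambda]$ is spanned by the polytabloids of the tableaux of shape $\lambda$, and a polytabloid changes sign when two entries of a column are exchanged. If $d>\lambda_1\mu_1\nu_1$, then for any three tableaux of shapes $\lambda,\mu,\nu$ there are two elements of $[d]$ which share a column in all three. Their transposition acts as $-1$ on the tensor product of the three polytabloids. Hence the projection onto the invariants is zero on a spanning set.
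\end{proof}

\section{Equations of secant varieties}\label{secant section}

Let $V=V_1\otimes\cdots\otimes V_k$, with $k\ge3$ and $\dim V_i=n_i$, and let $X\subseteq\p(V)$ be the Segre variety. Let $\mathcal{I}_d(\Sec_r(X))$ be the space of forms of degree $d$ vanishing on $\Sec_r(X)$, $r\ge1$. We set $\alpha_r(X)=\infty$ if $\Sec_r(X)=\p(V)$. When $k=3$ we write $a\le b\le c$ for $n_1,n_2,n_3$.

For a nonempty proper subset $J$ of $[k]$, put
$$
f_J=\min\Big\{\prod_{i\in J}n_i,\ \prod_{i\notin J}n_i\Big\},\qquad f=\max_Jf_J.
$$
A \emph{flattening} views a tensor as a matrix, with rows indexed by the factors in $J$ and columns indexed by the others. Its minors of size $r+1$ vanish on $\Sec_r(X)$, so $\alpha_r(X)=r+1$ for $r<f$.

\subsection{Polarization}

On the space
$$
H=(V^*)^{\otimes d}=(V_1^*)^{\otimes d}\otimes\cdots\otimes(V_k^*)^{\otimes d}
$$
there are $k$ commuting actions of $\FS_d$, one for each factor. They are unitary once Hermitian products on the $V_i$ are chosen. For $\sigma\in\FS_d$ we denote by $\sigma_i$ its action on the $i$-th factor, and we put $\sigma_J=\prod_{i\in J}\sigma_i$. The action $\sigma\mapsto\sigma_{[k]}$ is called \emph{diagonal}. By polarization, the forms of degree $d$ on $V$ are the vectors of $H$ invariant under the diagonal action.

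For $B\subseteq[d]$, consider the orthogonal projections
$$
\Pi^i_B=\frac1{|B|!}\sum_{\sigma\in\FS(B)}\sigma_i,\qquad \Pi_B=\Pi_B^1\cdots\Pi_B^k .
$$
Operators which act on different factors, or on disjoint subsets of $[d]$, commute. The following is a reformulation of the criterion of \cite[Sect. 3]{LM}, see also \cite{Ra}.

\begin{lemma}\label{polarization}
A form $P$ of degree $d$ vanishes on $\Sec_r(X)$ if and only if $\Pi_{B_1}\cdots\Pi_{B_m}P=0$ for every partition of $[d]$ into $m\le r$ sets $B_1,\dots,B_m$. If $d=r+1$, this is equivalent to $\Pi_{\{1,2\}}P=0$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ be tensors of rank one. The coefficient of $z_1^{j_1}\cdots z_r^{j_r}$ in $P(\sum z_px_p)$ is a positive multiple of the value of $P\in H$ on $x_1^{\otimes j_1}\otimes\cdots\otimes x_r^{\otimes j_r}$. The tensors $x^{\otimes j}$, with $x$ of rank one, span $S^jV_1\otimes\cdots\otimes S^jV_k$, and the first claim follows. If $d=r+1$, some $B_p$ contains two elements $u,t$, and $\Pi_{B_p}=\Pi_{B_p}\Pi_{\{u,t\}}$. So it is enough to test the partitions into one pair and $r-1$ singletons, and these are all equivalent by the invariance of $P$.
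\end{proof}

\subsection{Koszul flattenings}

Let $k=3$. The Koszul flattenings of Landsberg and Ottaviani \cite{LO} give equations of linear degree beyond the range of the ordinary flattenings. That they reach a rank close to $b+c$ is known, see \cite{KMW} for unequal sides. We include a proof in order to keep track of the degree.

\begin{prop}\label{koszul}
Let $u,v,t$ be positive integers such that $a\ge u+v-1$, $b\ge tu$ and $c\ge tv$. If $r<t(u+v-1)$, then
$$
\alpha_r(X)\le \binom{u+v-2}{v-1}r+1.
$$
\end{prop}
\begin{proof}
Equations pull back under surjective linear maps of the factors, so we may assume $a=u+v-1$, $b=tu$ and $c=tv$. To $T\in V$ we associate, linearly, a map
$$
F_T:\Lambda^{v-1}V_1\otimes V_2^*\to\Lambda^vV_1\otimes V_3,
$$
which for $T=x\otimes y\otimes z$ sends $\omega\otimes\xi$ to $\xi(y)\,(x\wedge\omega)\otimes z$. In this case $F_T$ has rank $\rho=\binom{a-1}{v-1}$. Hence the minors of size $\rho r+1$ of $F_T$ vanish on $\Sec_r(X)$. The source of $F_T$ has dimension $tu\binom a{v-1}=ta\rho>\rho r$, so it suffices to find $T$ such that $F_T$ is injective. Taking direct sums in $V_2$ and $V_3$, we reduce to $t=1$.

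Let $T=\sum_{i=1}^ae_i\otimes y_i\otimes z_i$, where the $e_i$ form a basis and the $y_i\in\C^u$, $z_i\in\C^v$ are general. If $\sum_Ie_I\otimes\xi_I$ is in the kernel of $F_T$, then
$$
\sum_{i\in I'}\pm\,\xi_{I'\setminus\{i\}}(y_i)\,z_i=0
$$
for every subset $I'$ of $[a]$ with $v$ elements. Any $v$ of the $z_i$ are independent, so $\xi_I(y_i)=0$ for all $i\notin I$. These $u$ vectors $y_i$ span $\C^u$, and therefore $\xi_I=0$.
\end{proof}

\section{Leading blocks of a polynomial}\label{blocks section}

Let $P\in H$ be a nonzero form of degree $d\ge1$. Put $\psi_0=P$ and $R_0=[d]$. Suppose that $\psi_{p-1}\ne0$ and $R_{p-1}\ne\emptyset$ have been defined. Choose a set $B_p\subseteq R_{p-1}$ of the largest possible cardinality such that $\Pi_{B_p}\psi_{p-1}\ne0$, and put
$$
j_p=|B_p|,\qquad \psi_p=\Pi_{B_p}\psi_{p-1},\qquad R_p=R_{p-1}\setminus B_p.
$$
Since $\Pi_B$ is the identity when $|B|=1$, we have $j_p\ge1$. After a finite number $m$ of steps, $R_m$ is empty.

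\begin{defi}
The sets $B_1,\dots,B_m$ are called leading blocks of $P$.
\end{defi}

The vector $\psi_q$ is fixed by $\FS(B_p)$ acting on any single factor, for $p\le q$, and by $\FS(R_q)$ acting diagonally. From $\Pi_{B_{p+1}}\Pi_{B_p}\psi_{p-1}\ne0$ we get $\Pi_{B_{p+1}}\psi_{p-1}\ne0$, hence
$$
j_1\ge j_2\ge\dots\ge j_m,\qquad j_1+\dots+j_m=d.
$$
Moreover $\psi_m\ne0$, so Lemma \ref{polarization} gives
\begin{equation}\label{many blocks}
m\ge r+1\quad\textrm{if } P \textrm{ vanishes on }\Sec_r(X).
\end{equation}

\begin{ex}
The leading blocks of a minor of a flattening are singletons. Strassen's equation of degree $9$ for $\Sec_4(\p^2\times\p^2\times\p^2)$ is the determinant of the map $F_T$ with $u=v=2$ and $V_2,V_3$ of dimension $3$. It has degree at most $2$ in every direction of rank one, and it does not vanish on $\Sec_5$. Its leading blocks have sizes $2,2,2,2,1$.
\end{ex}

No element of $R_q$ can be added to one of the first $q$ blocks. The next proposition expresses this fact using only $k-1$ of the factors. We will take advantage of the freedom left in the remaining one.

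\begin{prop}\label{relation}
Let $o\in[k]$, $1\le p\le q$ and $t\in R_q$. Then $\varphi=\psi_q$ satisfies
\begin{equation}\label{vector identity}
\prod_{i\ne o}\Big(1+\sum_{u\in B_p}(u\,t)_i\Big)\varphi=0.
\end{equation}
\end{prop}
\begin{proof}
Let $B\subseteq R_{p-1}$. The vector $\prod_{i\ne o}\Pi_B^i\psi_{p-1}$ is fixed by $\FS(B)$ acting diagonally and acting on each factor $i\ne o$. So it is also fixed by the action on the factor $o$, and it equals $\Pi_B\psi_{p-1}$. We apply this to $B_p$ and to $B_p\cup\{t\}$. The decomposition of $\FS(B_p\cup\{t\})$ into cosets gives
$$
(j_p+1)\,\Pi^i_{B_p\cup\{t\}}=\Big(1+\sum_{u\in B_p}(u\,t)_i\Big)\Pi^i_{B_p}.
$$
Therefore
$$
\prod_{i\ne o}\Big(1+\sum_{u\in B_p}(u\,t)_i\Big)\psi_p=(j_p+1)^{k-1}\,\Pi_{B_p\cup\{t\}}\psi_{p-1},
$$
which is zero by the maximality of $B_p$. It remains to apply $\Pi_{B_{p+1}}\cdots\Pi_{B_q}$, which commutes with the operator on the left.
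\end{proof}

We will use (\ref{vector identity}) in scalar form. For $\varphi\ne0$ and an operator $L$, write $\langle L\rangle_\varphi=\langle L\varphi,\varphi\rangle/\langle\varphi,\varphi\rangle$. Fix an element $u_p\in B_p$ for each $p$.

\begin{lemma}\label{scalar}
Let $\varphi\ne0$ satisfy (\ref{vector identity}) and be fixed by $\FS(B_p)$ acting on any single factor. Then
\begin{equation}\label{scalar identity}
1+\sum_{\emptyset\ne J\subseteq[k]\setminus\{o\}}j_p^{|J|}\,\langle(u_p\,t)_J\rangle_\varphi=0.
\end{equation}
\end{lemma}
\begin{proof}
Expand the product in (\ref{vector identity}). For each $J$ we obtain $j_p^{|J|}$ terms $\prod_{i\in J}(v_i\,t)_i$, with $v_i\in B_p$. Each of them is conjugate to $(u_p\,t)_J$ by an element of $\FS(B_p)^k$, and this element is unitary and fixes $\varphi$.
\end{proof}

\section{A lower bound for $\alpha_r$}\label{bound section}

In this section we prove the following two results, and we deduce the threshold for equations of linear degree.

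\begin{thm}\label{main}
Let $X=\p^{a-1}\times\p^{b-1}\times\p^{c-1}$, with $a\le b\le c$. For every $r>b+c$,
$$
\alpha_r(X)\ge\left(\frac{r-b-c}{3}\right)^{7/6}.
$$
\end{thm}

\begin{thm}\label{any order}
Let $X$ be a Segre variety with $k\ge3$ factors, and let $e=k-1$. Then, for every $r$,
\begin{equation}\label{any order bound}
\alpha_r(X)^{e-1}\ge\frac{(r+1)^e}{2^{k+1}f}.
\end{equation}
If all the factors have the same dimension, the same holds with $e=\lceil k/2\rceil$. In particular, if $\Sec_r(X)$ has an equation of degree at most $K(r+1)$, then $r+1\le2^{k+1}K^{e-1}f$.
\end{thm}

Recall that there are equations of degree $r+1$ for all $r<f$. So, for fixed $k$ and $K\ge1$, the last statement is optimal up to a constant factor.

\subsection{Proof of Theorem \ref{main}}

Let $P$ be a nonzero form of degree $d$ vanishing on $\Sec_r(X)$, and keep the notation of Section \ref{blocks section}. Put
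$$
h=\left\lceil\frac{r-b-c}3\right\rceil,\qquad q=r+1-h.
$$
Notice that $1\le h\le q$. By (\ref{many blocks}), the set $R_q$ is a union of at least $h$ blocks, so $|R_q|\ge h$.

\subsubsection{The choice of the omitted factor}

Decompose $\psi_q$ into isotypic components for the group $\FS(R_q)^3$. Every component is invariant under the diagonal action of $\FS(R_q)$. Let $(\lambda,\mu,\nu)$ be the type of a nonzero one. Then $g(\lambda,\mu,\nu)>0$, and by Lemma \ref{cube} one of the three partitions has a first row of length
$$
w\ge|R_q|^{1/3}\ge h^{1/3}.
$$
Call this partition $\pi$, let $o$ be the factor to which it belongs, and let $J=\{i,l\}$ be the set of the other two factors.

The module $[\pi]$ contains a nonzero vector fixed by the permutations of a set of $w=\pi_1$ elements. The translates of this vector span $[\pi]$. So no nonzero vector of $[\pi]$ is killed by the symmetrizers of all the subsets with $w$ elements. Hence there exists $S\subseteq R_q$, with $|S|=w$, such that
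$$
\varphi=\Pi^o_S\,\psi_q\ne0.
$$
The operator in (\ref{vector identity}) acts only on the factors $i$ and $l$, so it commutes with $\Pi_S^o$. Thus $\varphi$ satisfies the hypotheses of Lemma \ref{scalar} for all $p\le q$ and $t\in S$. Since $\langle(u\,t)_i\rangle_\varphi$ and $\langle(u\,t)_l\rangle_\varphi$ do not depend on $u\in B_p$, we can write (\ref{scalar identity}) as
\begin{equation}\label{three factors}
1=-\sum_{u\in B_p}\langle(u\,t)_i\rangle_\varphi-\sum_{u\in B_p}\langle(u\,t)_l\rangle_\varphi-j_p^2\,\langle(u_p\,t)_J\rangle_\varphi .
\end{equation}

\subsubsection{The mixed term}

For $\sigma\in\FS(S)$, the vector $\varphi$ is fixed both by $\sigma_o$ and by the diagonal action of $\sigma$. So it is fixed by $\sigma_J$. It follows that $\langle(u_p\,t)_J\rangle_\varphi$ does not depend on $t\in S$. It also follows that Lemma \ref{JM}(1) applies to the action $\sigma\mapsto\sigma_J$ and to the set $S$, with diagrams of one row. We obtain
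\begin{equation}\label{mixed}
\langle(u_p\,t)_J\rangle_\varphi=\frac1w\sum_{t'\in S}\langle(u_p\,t')_J\rangle_\varphi\ge-\frac1w.
\end{equation}

\subsubsection{The sum over the blocks}

Fix $t\in S$ and let $U=B_h\cup\dots\cup B_q$. By Lemma \ref{JM}(2),
$$
\sum_{u\in U}\langle(u\,t)_i\rangle_\varphi+\sum_{u\in U}\langle(u\,t)_l\rangle_\varphi\ge-(n_i-1)-(n_l-1)\ge-(b+c-2).
$$
Adding the identities (\ref{three factors}) for $p=h,\dots,q$ and using (\ref{mixed}), we get
$$
q-h+1\le b+c-2+\frac1w\sum_{p=h}^qj_p^2.
$$
The sizes of the blocks are non-increasing and their sum is $d$. So $j_p\le d/h$ for $p\ge h$, and the last sum is at most $d^2/h$. Therefore
$$
\frac{d^2}{hw}\ge r-b-c+4-2h\ge h,
$$
where we used $3h\le r-b-c+2$. Hence $d^2\ge h^2w\ge h^{7/3}$, which proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{any order}}

Let again $P\ne0$ be a form of degree $d$ vanishing on $\Sec_r(X)$. Put $d_p=|R_p|$ and $\beta=2^{k-1}f$. We first show that
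\begin{equation}\label{step}
d_{p-1}\le\beta j_p^{\,e},\qquad p=1,\dots,m.
\end{equation}

Let $J\subseteq[k-1]$ be nonempty, and let $J^c$ be its complement in $[k]$. For $\sigma\in\FS(R_p)$ we have $\sigma_J\psi_p=\sigma_{J^c}^{-1}\psi_p$. Since $\sigma$ is conjugate to its inverse, the isotypic components of $\psi_p$ for the actions of $\FS(R_p)$ through $J$ and through $J^c$ coincide. By Schur--Weyl duality, the diagrams which occur have at most $f_J$ rows. Lemma \ref{JM}(1) then gives
$$
\sum_{t\in R_p}\langle(u_p\,t)_J\rangle_{\psi_p}\ge-f_J.
$$
Adding the identities (\ref{scalar identity}) over $t\in R_p$, with $o=k$ and $\varphi=\psi_p$, we find
\begin{equation}\label{one block}
d_{p-1}=j_p+d_p\le j_p+\sum_{\emptyset\ne J\subseteq[k-1]}j_p^{|J|}f_J.
\end{equation}
There are $2^{k-1}$ terms on the right, and each is at most $fj_p^{k-1}$. This is (\ref{step}) for $e=k-1$.

Suppose now that all the $n_i$ are equal to $n$ and that $e=\lceil k/2\rceil$, so that $f=n^{k-e}$. Every tensor has rank at most $n^{k-1}$, hence $r+1\le n^{k-1}$. If $d\ge n^k$, then $d^{e-1}\ge n^{(k-1)e}/f\ge(r+1)^e/f$ and there is nothing to prove. So let $d<n^k=fn^e$. Then (\ref{step}) is clear if $j_p>n$. If $j_p\le n$, each term on the right of (\ref{one block}) is at most $fj_p^{\,e}$, because $f_J=n^{k-|J|}$ for $|J|>e$. So (\ref{step}) holds in this case too.

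By the concavity of $x^{1-1/e}$ and by (\ref{step}),
$$
d_{p-1}^{1-1/e}-d_p^{1-1/e}\ge\Big(1-\frac1e\Big)d_{p-1}^{-1/e}j_p\ge\Big(1-\frac1e\Big)\beta^{-1/e}.
$$
We add these $m\ge r+1$ inequalities and raise the result to the power $e$. Since $(1-1/e)^e\ge1/4$ for $e\ge2$, we get $d^{e-1}\ge(r+1)^e/(4\beta)$, which is (\ref{any order bound}).\qed

\subsection{The threshold for equations of linear degree}

\begin{cor}\label{threshold}
Let $0<\epsilon<1$ and $\gamma\ge1$. There exist constants $a_0$ and $K$, depending only on $\epsilon$ and $\gamma$, such that for $a_0\le a\le b\le c\le\gamma b$ the variety $X=\p^{a-1}\times\p^{b-1}\times\p^{c-1}$ satisfies
$$
\begin{array}{ll}
\alpha_r(X)\le Kr & \textrm{ if } r\le(1-\epsilon)(b+c),\\[1mm]
\alpha_r(X)\ge(\epsilon r/6)^{7/6} & \textrm{ if } r\ge(1+\epsilon)(b+c).
\end{array}
$$
\end{cor}
\begin{proof}
In the second case $r-b-c\ge\epsilon r/2$, and Theorem \ref{main} applies. For the first, set $u=\lceil2/\epsilon\rceil$ and $a_0=\max\{u^2,u+2u\gamma\}$, and let $t=\lfloor b/u\rfloor$, $v=\lfloor c/t\rfloor$. Then $t\ge b/(2u)$, so $1\le v\le2u\gamma$ and $u+v-1\le a$. Moreover $u\le b/u$, whence
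$$
t(u+v-1)>(b-u)+(c-t)-t\ge b+c-\frac{3b}u\ge(1-\epsilon)(b+c).
$$
Proposition \ref{koszul} gives the claim with $K=2^{u+2u\gamma}$.
\end{proof}

\begin{rmk}
A product of $k$ linear forms is a sum of $2^{k-1}$ powers of linear forms. Hence an equation for the $r$-secant variety of the $k$-th Veronese embedding of $\p^{n-1}$, composed with the symmetrization map, is an equation of the same degree for $\Sec_{r'}((\p^{n-1})^k)$, with $r'=\lfloor r/2^{k-1}\rfloor$. So, for fixed $k\ge3$, Veronese varieties have secant equations of degree $O(r)$ only if $r=O(n^{\lfloor k/2\rfloor})$. This is the order of magnitude reached by the catalecticant minors.
\end{rmk}

\section{Classification of the equations of degree $r+1$}\label{classification section}

In this section $k=3$ and $d=r+1\ge2$. For $1\le\ell\le d$, denote by $\eta(\ell)=(d-\ell+1,1^{\ell-1})$ the hook with $d$ boxes and $\ell$ rows. We will see that, besides minors, only triples of hooks occur.

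\begin{thm}\label{classification}
Let $X=\p^{a-1}\times\p^{b-1}\times\p^{c-1}$, with $a\le b\le c$. The space $\mathcal{I}_{r+1}(\Sec_r(X))$ is the direct sum of the span of the minors of size $r+1$ of the three flattenings and of the modules
$$
S_{\eta(\ell_1)}V_1^*\otimes S_{\eta(\ell_2)}V_2^*\otimes S_{\eta(\ell_3)}V_3^*,\qquad \ell_1+\ell_2+\ell_3=2r+3,\quad \ell_i\le\min\{r,n_i\},
$$
each taken once. In particular, $\alpha_r(X)=r+1$ if and only if
$$
r+1\le\left\{\begin{array}{ll}
(a+b+c-1)/2 & \textrm{ when } c\le a+b-1,\\
\min\{c,ab\} & \textrm{ when } c\ge a+b-1.
\end{array}\right.
$$
\end{thm}

The proof has two steps. First we reduce the problem to a numerical condition on three partitions, and then we solve this condition by induction on $d$.

\subsection{Critical triples}

We say that a triple of partitions of $d$ is \emph{critical} if
$$
g(\lambda,\mu,\nu)>0\quad\textrm{ and }\quad\ct(\lambda)+\ct(\mu)+\ct(\nu)=-\binom d2.
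$$
The operators $\Pi_B$ are elements of the group algebra of $\FS_d^3$, so they act on $[\lambda]\otimes[\mu]\otimes[\nu]$. The following lemma is in the spirit of Kostant's description, through the Casimir operator, of the quadrics containing a homogeneous variety.

\begin{lemma}\label{casimir}
Let $v\in[\lambda]\otimes[\mu]\otimes[\nu]$ be a nonzero $\FS_d$-invariant. Then $\Pi_{\{1,2\}}v=0$ if and only if $(\lambda,\mu,\nu)$ is critical.
\end{lemma}
\begin{proof}
Let $\tau=(u\,t)$. Since $\tau_1\tau_2\tau_3v=v$, we have
$$
\Pi_{\{u,t\}}v=\tfrac18(1+\tau_1)(1+\tau_2)(1+\tau_3)v=\tfrac14(1+\tau_1+\tau_2+\tau_3)v.
$$
Take the product with $v$ and add over all the transpositions. As $v$ is invariant and the $\Pi_{\{u,t\}}$ are orthogonal projections, we obtain
$$
4\binom d2\|\Pi_{\{1,2\}}v\|^2=\left(\binom d2+\ct(\lambda)+\ct(\mu)+\ct(\nu)\right)\|v\|^2,
$$
and the lemma follows.
\end{proof}

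By Schur--Weyl duality,
$$
S^dV^*=\bigoplus_{\lambda,\mu,\nu}([\lambda]\otimes[\mu]\otimes[\nu])^{\FS_d}\otimes S_\lambda V_1^*\otimes S_\mu V_2^*\otimes S_\nu V_3^*.
$$
Lemma \ref{polarization} and Lemma \ref{casimir} show that $\mathcal{I}_d(\Sec_{d-1}(X))$ is the sum of the terms indexed by the critical triples.

\begin{prop}\label{hooks or column}
In a critical triple, either one of the partitions is a column or all of them are hooks.
\end{prop}
\begin{proof}
We prove by induction on $d$ that if $(\lambda,\mu,\nu)$ is critical and $\lambda$ is not a hook, then $\mu$ or $\nu$ is a column. Necessarily $d\ge4$. If $d=4$, then $\lambda=(2,2)$ and $\ct(\mu)+\ct(\nu)=-6$. On the partitions of $4$ the function $\ct$ takes the values $0,\pm2,\pm6$. So one of the two summands is $-6$, and it corresponds to the column.

Let $d\ge5$. We can remove a box from $\lambda$ so that the resulting diagram $\lambda'$ still contains the $2\times2$ square. A nonzero invariant $v$ defines a nonzero equivariant map $([\mu]\otimes[\nu])^*\to[\lambda]$, which is onto. Hence $v$ has a nonzero component $v'$ in $[\lambda']\otimes[\mu']\otimes[\nu']$, for some $\mu'\subset\mu$ and $\nu'\subset\nu$ with $d-1$ boxes. The projection onto this component commutes with $\FS_{d-1}^3$. So $v'$ is $\FS_{d-1}$-invariant and $\Pi_{\{1,2\}}v'=0$, and $(\lambda',\mu',\nu')$ is critical by Lemma \ref{casimir}.

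By induction, exchanging $\mu$ and $\nu$ if necessary, we have $\nu'=(1^{d-1})$ and consequently $\mu'=(\lambda')^T$. Suppose that $\nu$ is not a column. Then $\nu=(2,1^{d-2})$ and $\ct(\nu)=d-\binom d2$, so that
$$
\ct(\mu^T)-\ct(\lambda)=d.
$$
Both $\mu^T$ and $\lambda$ are obtained by adding a box to $\lambda'$, and the content of such a box lies between $-\ell(\lambda')$ and $\lambda_1'$. Hence $\lambda_1'+\ell(\lambda')\ge d$. This says that the first row and the first column of $\lambda'$ contain all its $d-1$ boxes, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{classification}}

A triple which contains a column has nonzero Kronecker coefficient exactly when the other two partitions are conjugate, and then it is critical. By Cauchy's formula, the triples with $\lambda=(1^d)$ make up $\Lambda^dV_1^*\otimes\Lambda^d(V_2\otimes V_3)^*$, which is the span of the minors of size $d$ of the first flattening. The same holds for the other two flattenings.

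Consider now three hooks $\eta(\ell_1),\eta(\ell_2),\eta(\ell_3)$. Since $\ct(\eta(\ell))=d(d+1-2\ell)/2$, the condition on the contents reads
\begin{equation}\label{heights}
\ell_1+\ell_2+\ell_3=2d+1.
\end{equation}
We claim that in this case the Kronecker coefficient is $1$. This is a special case of Remmel's formula \cite{Re}, and it can be checked directly as follows. We have $[\eta(\ell)]=\Lambda^{\ell-1}E$, where $E$ is the standard representation, of dimension $d-1$. Moreover $\Lambda^{\ell-1}E\cong\Lambda^{d-\ell}E^*\otimes\det E$, and $\sum_i(d-\ell_i)=d-1$. So the wedge product maps the tensor product of the three modules onto $(\det E)^{\otimes2}$, which is trivial. Hence the coefficient is at least $1$.

On the other hand, $\Lambda^{\ell-1}E$ is a summand of $\Lambda^\ell\C^d$. The space $\bigotimes_i\Lambda^{\ell_i}\C^d$ has a basis indexed by the triples of subsets of $[d]$ of sizes $\ell_1,\ell_2,\ell_3$, and $\FS_d$ permutes this basis up to sign. A triple in which two elements belong to all three subsets cannot appear in an invariant. By (\ref{heights}), in each of the remaining triples one element belongs to three subsets and all the others belong to exactly two. Such triples form at most one orbit, so the coefficient is at most $1$.

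A hook $\eta(\ell)$ is not a column exactly when $\ell\le r$, and $S_{\eta(\ell)}V_i^*\ne0$ exactly when $\ell\le n_i$. Together with Proposition \ref{hooks or column}, this proves the first assertion.

Nonzero minors of size $d$ exist if and only if $d\le\min\{c,ab\}$. If $ab<d\le c$ there are no hook modules either, since (\ref{heights}) would give $d+1\le a+b\le ab+1$. If $d>c$, hook modules exist if and only if $2d+1\le a+b+c$, and this forces $c<a+b-1$. Finally, when $c\le a+b-1$ we have $\min\{c,ab\}=c\le(a+b+c-1)/2$. The second assertion follows.\qed

\begin{ex}
The triple $(\ell_1,\ell_2,\ell_3)=(3,r,r)$ gives Strassen's commutation equations \cite{St,LM2}. The triples with $\ell_1=\ell_2=\ell_3$ give the polynomials used in \cite{BI} to bound the border rank of matrix multiplication. By Theorem \ref{classification}, no equation of degree $r+1$ for $\Sec_r$ of $n\times n\times n$ tensors reaches a larger $r$ than these do, when $n$ is odd.
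\end{ex}

\section{Table}

Table \ref{hook table} describes the equations of degree $r+1$ which are not minors, for $r\le7$; there are none for $r\le2$. The second column lists the triples $(\ell_1,\ell_2,\ell_3)$ up to order. The third gives the least $n$ such that $\alpha_r(X)=r+1$ for $X=(\p^{n-1})^3$. The fourth gives the dimension of $\mathcal{I}_{r+1}(\Sec_r(X))$ for that $n$, computed from $\dim S_{\eta(\ell)}\C^n=\binom{n+d-\ell}{d}\binom{d-1}{\ell-1}$.

\begin{table}[h]
\begin{tabular}{|c|l|c|r|}
\hline
$r$ & numbers of rows of the hooks & $n$ & dimension\\
\hline
\hline
3 & $(3,3,3)$ & 3 & 27\\
\hline
4 & $(3,4,4)$ & 4 & 1728\\
\hline
5 & $(3,5,5)$, $(4,4,5)$ & 5 & 94500\\
\hline
6 & $(3,6,6)$, $(4,5,6)$, $(5,5,5)$ & 5 & 3375\\
\hline
7 & $(3,7,7)$, $(4,6,7)$, $(5,5,7)$, $(5,6,6)$ & 6 & 416745\\
\hline
\end{tabular}
\medskip
\caption{Hook equations of degree $r+1$}\label{hook table}
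\end{table}

\end{document}
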